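# Exact Windows of Steady Chaotic Transport on Periodic Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an inertial particle, driven across a separable periodic surface by a dc force and a weak ac force, undergoes steady chaotic transport. The damping is not assumed small. Near the retrapping threshold, and for a drive with a small but nonzero linewidth, we prove closed-form asymptotic laws that express the Lyapunov exponents, the drift velocities and the deflection angle through the Melnikov function. They give a *necessary and sufficient* condition for steady chaotic transport along each axis. The chaotic window lies entirely below the Melnikov threshold, above which transport stops with probability one.

*Introduction.*—Particles pulled across a periodic landscape drift in a direction that depends on their properties, an effect on which several sorting schemes rest [1,2]. For inertial particles under dc and ac forces, Chacón and Lacasta [3] used Melnikov analysis (MA) at weak damping to estimate where chaotic transport (CT) can begin along each axis. They noted two limitations: MA generally detects transient chaos, and no theory connected it with the Lyapunov exponents (LEs), which they computed numerically. MA extends to finite damping [4], but both limitations remain.

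The closest rigorous results concern weak periodic forcing of a dissipative saddle loop. Afraimovich and Shil'nikov [5] introduced its return map, a relative of the separatrix map [6], and found horseshoes without homoclinic intersections. Wang and Ott [7] proved that strange attractors exist for nonresonant saddles, sufficiently high frequencies, and a set of amplitudes of positive measure. Their theorem gives neither the boundary of chaos nor the value of the LE. Randomness is known to make LEs more accessible. For circle maps with a uniformly randomized phase the LE is a phase average [8], and positive LEs have been proved for noisy maps with strong expansion [9,10] and for a weakly damped single-well oscillator under white noise [11].

Here we combine the return map of Ref. [5] with the phase average of Ref. [8], and justify both for the equations of motion themselves. To our knowledge, this gives the first sharp criterion for steady CT in this system. It needs neither high frequency nor a nonresonance condition. It does need a small frequency jitter, without which we show that it fails.

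*Model.*—We use the dimensionless equations of Ref. [3], with both forces along the direction $\theta$:

$$\ddot r_x+\gamma\dot r_x+\sin r_x=(F_0+F_1\cos\Phi)\cos\theta,\tag{1}$$

$$\ddot r_y+\gamma\dot r_y+a^{-2}\sin r_y=a^{-1}(F_0+F_1\cos\Phi)\sin\theta.\tag{2}$$

Here $a$ is the ratio of the lattice periods, $F_0>F_1>0$, and $0<\theta<\pi/2$. In Ref. [3], $\Phi=\Omega\tau$. We allow the source a linewidth by setting

$$\dot\Phi=\Omega+\Delta\chi_j\qquad(j\le\tau<j+1),\tag{3}$$

with the $\chi_j$ independent and uniform on $[-1,1]$. All particles feel the same waveform, so a positive LE still means sensitivity to initial conditions.

Both equations have the form

$$\ddot r+\gamma\dot r+\sin r=F+A\cos\Phi.\tag{4}$$

For Eq. (2) one uses the time $\tau/a$ and replaces $(\gamma,\Omega,F,A)$ by $(a\gamma,a\Omega,aF_0\sin\theta,aF_1\sin\theta)$. This rescales $\Delta$ and the intervals in Eq. (3) by constant factors, which do not affect the argument.

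We use one classical fact [12]. For $0<\gamma<\gamma_*\simeq1.19$ there is a retrapping force $F_c(\gamma)\in(0,1)$, strictly increasing in $\gamma$, at which Eq. (4) with $A=0$ has a saddle connection. This solution $r_0(s)$ joins the barrier top $r_b=\pi-\arcsin F_c$ to $r_b+2\pi$, with velocity $p_0(s)>0$. The saddle eigenvalues are $\lambda>0$ and $-\nu$, where $\nu=\lambda+\gamma$ and $\lambda\nu=\sqrt{1-F_c^2}$. Hence $p_0\sim B_-e^{\lambda s}$ as $s\to-\infty$ and $p_0\sim B_+e^{-\nu s}$ as $s\to\infty$.

Put $w(s)=e^{\gamma s}p_0(s)$ and $\hat w(\Omega)=\int w(s)e^{i\Omega s}ds$. We assume $\hat w(\Omega)\ne0$. This excludes at most isolated frequencies, since $\hat w$ is analytic and $\hat w(0)>0$. The Melnikov function is

$$M(t)=\int w(s)\,[F-F_c+A\cos\Phi(t+s)]\,ds.\tag{5}$$

For $\Phi=\Omega\tau$ it equals $\mu[d+\cos(\Omega t+\arg\hat w)]$, with

$$\mu=A|\hat w(\Omega)|,\qquad d=(F-F_c)\hat w(0)/\mu.\tag{6}$$

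Thus the Melnikov criterion for chaos is $|d|<1$. We also define

$$R=\sqrt{1+\Omega^2/\lambda^2},\qquad B=(\lambda+\nu)B_+B_-/\lambda.$$

Call a solution *running* if $\sup r=\infty$. Its velocity $v$ and maximal LE $\Lambda$ denote any limit points, as $\tau\to\infty$, of $r/\tau$ and of $\tau^{-1}$ times the logarithm of the norm of the linearized flow.

**Theorem.** *Fix $\gamma$, $\Omega$ and $d\neq1$. Let $\mu\to0$ and $\Delta\to0$ with $\Delta^2\ln(1/\mu)\to\infty$. Every solution of Eq. (4) is either bounded or running, and for each initial state the following holds with probability one.*

*(a) If $d<1$, the solution is bounded.*

*(b) If $d>1$ and the solution is running, then $2\pi/v=\mathcal T+o(1)$ and $2\pi\Lambda/v=\ell+o(1)$, where*

$$\mathcal T=\frac1\lambda\left[\ln\frac{2B}{\mu}-\operatorname{arccosh}d\right],\tag{7}$$

$$\ell=\begin{cases}\ln R-\operatorname{arccosh}d,&1<d\le R,\\[1mm] \ln\dfrac{d+\sqrt{d^2-R^2}}{d+\sqrt{d^2-1}},&d\ge R.\end{cases}\tag{8}$$

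*The errors are uniform in the initial state and for $d$ in compact sets not containing $1$. For $d>1$, any fixed state above the saddle connection is running once $\mu$ is small.*

Equation (8) is the average of $\ln|1-\dot M/(\lambda M)|$ over one period of the unjittered Melnikov function. It supplies the link between MA and the LE. Its second branch is negative, and its first changes sign at $d=\cosh\ln R$. Apart from the two boundary values, steady CT therefore occurs *if and only if*

$$1<d<d^*\equiv\tfrac12\left(R+R^{-1}\right).\tag{9}$$

This window is never empty.

To compare with Ref. [3], let $\gamma\to0$ in the result. Then $F_c\sim4\gamma/\pi$, $\lambda\to1$ and $\hat w\to2\pi\operatorname{sech}(\pi\Omega/2)$, so Eq. (5) becomes the Melnikov function used there. In terms of the Melnikov threshold amplitude $A_M=Ad$, the window becomes

$$\frac{2\sqrt{1+\Omega^2}}{2+\Omega^2}<\frac{A}{A_M}<1.\tag{10}$$

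In this regime the Melnikov threshold is where steady CT ends.

*Symmetry analysis.*—Equations (1) and (2) are invariant under $(r_x,\theta)\to(-r_x,\pi-\theta)$ and $(r_y,\theta)\to(-r_y,-\theta)$. For $a=1$ they are also invariant under $(r_x,r_y,\theta)\to(r_y,r_x,\pi/2-\theta)$. These isometries preserve LEs at any amplitude. They account for the symmetries of the LEs observed in Ref. [3] and justify our restriction on $\theta$. For $\gamma,a\gamma<\gamma_*$ the theorem has three consequences.

First, let $\kappa_{x,y}$ and $d^*_{x,y}$ be the values of $|\hat w(\Omega)|/\hat w(0)$ and $d^*$ for the two axes. By Eq. (9), the windows of steady CT along $x$ and $y$ are

$$\frac{F_c(\gamma)}{F_0-\kappa_xF_1}<\cos\theta<\frac{F_c(\gamma)}{F_0-d_x^*\kappa_xF_1},\tag{11}$$

$$\frac{F_c(a\gamma)}{F_0-\kappa_yF_1}<a\sin\theta<\frac{F_c(a\gamma)}{F_0-d_y^*\kappa_yF_1}.\tag{12}$$

The two components of the dc force can be tuned independently. Hence all nine combinations of arrested, chaotic and regular motion occur within $O(F_1)$ of the point $F_0\cos\theta=F_c(\gamma)$, $aF_0\sin\theta=F_c(a\gamma)$.

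Second, the physical velocity is proportional to $(v_x,av_y)$. For a particle running along both axes, its deflection angle $\alpha$ from the force obeys

$$\tan(\theta+\alpha)=\frac{\mathcal T_x+o(1)}{\mathcal T_y+o(1)},\tag{13}$$

where each $\mathcal T$ is given by Eq. (7) in the time unit of its own axis. This covers the two-axis regime, which the locked laws $\tan\alpha=-\tan\theta$ and $\tan\alpha=\cot\theta$ of Ref. [3] leave open.

Third, $\gamma$ decreases with the particle mass, whereas $F_0$ and $F_1$ do not depend on it. Given two species, choose the force so that the heavier one satisfies Eq. (11) and $a(F_0+F_1)\sin\theta<F_c(a\gamma)$. Once launched, it drifts chaotically along $x$. For small $F_1$ the lighter one has $F+A<F_c$ on both axes, so it remains bounded, as shown next.

*Single-hop analysis.*—We now prove the theorem. This part holds for every realization of the jitter, and also for $\Delta=0$.

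Write $F+A\cos\Phi=F_c+\mu q(\tau)$ and $m=M/\mu$, so that $q,\dot q,m,\dot m$ are bounded. Below, $c$ and $C$ are positive constants, $\varepsilon$ is a sufficiently small fixed positive power of $\mu$, and $\approx$ means equality up to a factor $1+O(\varepsilon)$.

Let $X=r-r_b$ and $p=\dot r$. Let $P(X)$ be the velocity on the saddle connection as a function of position, extended periodically. It is smooth on $[0,2\pi]$ and vanishes only at the ends, where its slopes are $\lambda$ and $-\nu$. It satisfies $PP'=-\gamma P+F_c-\sin r$. Hence $u=p-P$ and $H=(p^2-P^2)/2$ obey the exact equations

$$\dot X=P+u,\qquad \dot u=-(\gamma+P')u+\mu q,\qquad \dot H=p(\mu q-\gamma u).\tag{14}$$

Every solution is bounded below. Indeed, while $p<0$ the energy $p^2/2-\cos r$ drops by at least $F-A>0$ per unit distance, so an initial backward run has finite length. Any later backward run starts from rest and cannot reach $r=\pi$ (mod $2\pi$). This proves that solutions are bounded or running.

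Let $H_+=H$ when $p>P$, and $H_+=0$ otherwise. Where it is positive, Eq. (14) gives

$$\dot H_+\le-\gamma H_++\mu qp,\qquad p\le C+\sqrt{2H_+}.$$

Thus $H_+\le C\mu$ at late times. If $F+A<F_c$, then $q$ is negative and bounded away from zero, so $H_+$ vanishes within a finite distance. Afterwards $p\le P$, and no barrier can be passed.

Set $\rho=\mu^{\lambda/(8\nu)}$. Let the connection pass $X=\rho$ at $s=-L$ and $X=2\pi-\rho$ at $s=L'$, so that

$$\lambda\rho\approx B_-e^{-\lambda L},\qquad \nu\rho\approx B_+e^{-\nu L'}.\tag{15}$$

For each barrier $X=2\pi n$ ahead of the initial position, let $\sigma_n$ be the first time at which $X=2\pi n+\rho$. Put $t_n=\sigma_n+L$, $m_n=m(t_n)$ and $\dot m_n=\dot m(t_n)$.

At the last visit to the barrier before $\sigma_n$ we have $u\ge0$, and from then until $\sigma_n$ we have $\gamma+P'>\nu/2$. Equation (14) gives $u(\sigma_n)\ge-C\mu$. Also $u\le H_+/P$. So there is a constant $K$ such that, on any running solution, all late $\sigma_n$ satisfy $|u(\sigma_n)|\le K\mu/\rho$. We call such times *admissible*.

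**Lemma.** *Fix $m_*>0$, let $\mu$ be small, and let $\sigma_n$ be admissible. If $m_n\le-m_*$, the particle never reaches the next barrier. If $m_n\ge m_*$, then $\sigma_{n+1}$ is finite and admissible, and*

$$T_n\equiv\sigma_{n+1}-\sigma_n=\frac1\lambda\ln\frac{B}{\mu m_n}+O(\varepsilon).\tag{16}$$

*In the coordinates defined below, the linearized flow over this hop is*

$$J_n=\begin{pmatrix}1-\dfrac{\dot m_n}{\lambda m_n}&-\dfrac1{\lambda m_n}\\[2mm]0&0\end{pmatrix}+O(\varepsilon),\qquad\det J_n=e^{-\gamma T_n}.\tag{17}$$

*Proof.* Consider first the *interior* of the cell, between distance $\rho$ from one barrier and distance $\rho$ from the next. Label positions by $s\in[-L,L']$ through $r=r_0(s)+2\pi n$, so that $d\tau/ds=P/p$. By Eq. (14), the quantity $Z=e^{\gamma s}H=wu[1+u/(2P)]$ satisfies

$$\frac{dZ}{ds}=\mu wq+\frac\gamma2e^{\gamma s}u^2.\tag{18}$$

Here $P\ge c\rho$, $w\ge c\rho^{\nu/\lambda}$ and $e^{\gamma s}\le C/\rho$. Admissibility gives $Z(-L)=O(\mu\rho^{\gamma/\lambda})$.

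As long as $Z=O(\mu)$, we have $u=O(\mu^{7/8})$ and $u/P=O(\mu^{3/4})$, and the last term of Eq. (18) is $O(\mu^{13/8})$. Since $w$ is integrable and $L+L'=O(|\ln\mu|)$, the bound $Z=O(\mu)$ persists. It follows that $\tau=t_n+s+O(\varepsilon)$, $p\approx p_0(s)$ and $Z(L')=\mu[m_n+O(\varepsilon)]$. The particle thus leaves the interior with

$$u=u_1\approx\mu m_ne^{\lambda L'}/B_+,$$

where both $\mu/u_1$ and $u_1/\rho$ are $O(\varepsilon)$.

Next comes the *barrier zone* $|Y|\le\rho$, where $Y=X-2\pi(n+1)$. For $Y<0$,

$$\dot Y=-[\nu+O(\rho)]Y+u,\qquad\dot u=[\lambda+O(\rho)]u+\mu q.$$

Over times $O(|\ln\mu|)$, the $O(\rho)$ terms change the integrating factors only by $1+O(\varepsilon)$. At time $t$ after entry we therefore have $u\approx u_1e^{\lambda t}$ and, with a factor $1+O(\varepsilon)$ on each term,

$$Y=-\rho e^{-\nu t}+\frac{u_1e^{\lambda t}}{\lambda+\nu},\qquad p=\nu\rho e^{-\nu t}+\frac{\lambda u_1e^{\lambda t}}{\lambda+\nu}.\tag{19}$$

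Suppose $m_n\le-m_*$. Then $p$ vanishes before the barrier, at a distance $|Y|\ge c|u_1|\gg\mu$. Let $U=-\cos r-F_cr+\mathrm{const}$ vanish at that barrier, and set $W=p^2/2+U+\beta pU'$ with a small fixed $\beta>0$. Then

$$\begin{aligned}\dot W&=-(\gamma-\beta\cos r)p^2-\beta\gamma pU'-\beta U'^2+\mu q(p+\beta U')\\&\le-c(p^2+U'^2)+C\mu^2.\end{aligned}$$

So $W$ decreases except within $O(\mu)$ of the three equilibria of the cell, and there $W$ is either $O(\mu^2)$ or bounded away from zero. For large $C'$, the level $W=-C'\mu^2$ therefore cannot be crossed upward. The turning point lies below this level, since there $W\le-cY^2$. At both barriers $W\ge0$, so the particle is trapped.

Suppose now $m_n\ge m_*$. The particle reaches $Y=0$ with $u=u_*$, where $\mu/u_*$ and $u_*/\rho$ are $O(\varepsilon)$. Beyond the barrier,

$$\dot Y=[\lambda+O(\rho)]Y+u,\qquad\dot u=-[\nu+O(\rho)]u+\mu q.$$

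After a further time $t'$,

$$u=u_*e^{-\nu t'}[1+O(\varepsilon)]+O(\mu),\qquad Y=u_*\frac{e^{\lambda t'}-e^{-\nu t'}}{\lambda+\nu}+O(\varepsilon u_*e^{\lambda t'}).$$

Substituting in $p=P+u$ shows that the expression for $p$ in Eq. (19) remains valid. Writing $s=\tau-t_n$ from now on, we have throughout the barrier zone

$$p\approx B_+e^{-\nu s}+Qe^{\lambda s},\qquad Q=\frac{\lambda\mu m_n}{(\lambda+\nu)B_+}.\tag{20}$$

The exit occurs at $s_e=T_n-L$, when $Qe^{\lambda s_e}\approx\lambda\rho$. With Eq. (15) this gives Eq. (16). At the exit $|u|\le C(\mu/\rho)^{\nu/\lambda}+C\mu$, so $\sigma_{n+1}$ is admissible because $\nu>\lambda$.

It remains to treat the variational equation $\ddot\xi+\gamma\dot\xi+\xi\cos r=0$. Since $p>0$ during the hop, we may put $\delta=-\xi/p$ and $\zeta=e^{\gamma s}(p\dot\xi-\dot p\xi)/\mu$. Using $\ddot p+\gamma\dot p+p\cos r=\mu\dot q$, we obtain exactly

$$\dot\delta=-f\zeta,\quad\dot\zeta=g\delta,\qquad f=\frac{\mu e^{-\gamma s}}{p^2},\quad g=e^{\gamma s}p\dot q.\tag{21}$$

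Let $V_n=(\delta,\zeta)$ at $\sigma_n$, and define $J_n$ by $V_{n+1}=J_nV_n$. System (21) is trace free, and moving the origin of $s$ to $t_{n+1}$ multiplies $\zeta$ by $e^{-\gamma T_n}$. This gives the determinant.

Take $|V_n|=1$. In the interior, $\int f=O(\varepsilon)$, $\int|g|=O(1)$ and $\int g=\dot m_n+O(\varepsilon)$. This stretch therefore maps $(\delta,\zeta)$ to

$$(\delta_1,\zeta_1)=(\delta,\ \zeta+\dot m_n\delta)+O(\varepsilon).$$

In the barrier zone, Eq. (20) gives

$$\int_s^{s_e}f\approx\frac{B_+}{\lambda m_n}\left[\frac1{B_++Qe^{(\lambda+\nu)s}}-\frac1{B_++Qe^{(\lambda+\nu)s_e}}\right].\tag{22}$$

Over the whole zone this equals $1/(\lambda m_n)+O(\varepsilon)$. For every $s$ it is at most $Ce^{-\nu s}/p(s)$, so that over the zone

$$\int|g(s)|\left(\int_s^{s_e}f\right)ds\le Ce^{-\lambda L'}=O(\varepsilon).$$

Inserting $\zeta=\zeta_1+\int g\delta$ in the equation for $\delta$ now shows that $\delta$ stays bounded and ends at $\delta_1-\zeta_1/(\lambda m_n)+O(\varepsilon)$.

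Finally, $|g|\le C(e^{-\lambda s}+\mu e^{\nu s})$ and $\mu e^{\lambda T_n}=O(1)$. The second component of $V_{n+1}$ is thus bounded by

$$Ce^{-\gamma T_n}(1+\mu e^{\nu s_e})\le C(e^{-\gamma T_n}+e^{-\nu L})=O(\varepsilon).$$

This proves Eq. (17). ∎

For $d>1$ and small $\Delta$ we have $m\ge(d-1)/2$ at all times. In that case one finite $\sigma_n$, admissible or not, makes all later ones finite. To see this, put $C_1=1+\hat w(0)\sup|q|$, and note that $u(\sigma_n)\ge-C\mu$ implies $Z(-L)\ge-C\mu\varepsilon$. If $Z(-L)\le C_1\mu$, the proof above applies with $m_n+Z(-L)/\mu$ in place of $m_n$. Otherwise Eq. (18) keeps $Z>\mu$, so $u_1\gg\mu$, and the barrier-zone equations again carry the particle across.

A fixed state above the connection passes the next barrier when $\mu=0$, and by continuity also when $\mu$ is small. This proves the last assertion of the theorem.

*Statistical analysis.*—Let $\sigma_n$ be admissible, and let $\mathcal F_n$ be the history of the drive up to this stopping time. Put $N=\lfloor L/2\rfloor$, $j_1=\lfloor\sigma_n\rfloor+1+N$, and $\varphi=\Phi(j_1)$ mod $2\pi$.

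Condition on $\mathcal F_n$ and on all $\chi_j$ with $j\ge j_1$. Then $\varphi$ is a constant plus $\Delta$ times a sum of $N$ independent uniform variables. Its $l$th Fourier coefficient has modulus $|\sin(l\Delta)/(l\Delta)|^N$. We use $|\sin y/y|\le e^{-y^2/6}$ for $|y|\le\pi$, and $|\sin y/y|\le1/|y|$ otherwise. The sum over $l\ge1$ is then at most

$$\sum_{l\ge1}e^{-Nl^2\Delta^2/6}+\pi^{-N}\left[1+\frac{\pi}{(N-1)\Delta}\right].$$

This tends to zero because $N\Delta^2\to\infty$. Hence $\varphi$ has conditional density $[1+o(1)]/(2\pi)$, uniformly.

Times before $j_1$ contribute only $O(e^{-\nu L/2})=O(\varepsilon)$ to $m_n$ and $\dot m_n$. Moreover $|\Phi(t_n+s)-\Phi(t_n)-\Omega s|\le\Delta|s|$. Up to errors $O(\varepsilon)$ we may therefore take

$$m_n=d+\operatorname{Re}(z_0e^{i\varphi}),\qquad\dot m_n=\operatorname{Re}(z_1e^{i\varphi}),\tag{23}$$

where $z_0,z_1$ are fixed by the conditioning, $|z_0|=1+o(1)$, and $z_1=i\Omega z_0+o(1)$. In particular, $|\lambda z_0-z_1|=\lambda R+o(1)$.

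If $d<1$, choose $m_*=(1-d)/2$. By Eq. (23) and the lemma, at each admissible time the conditional probability of trapping exceeds a positive constant. A running solution would have to survive infinitely many such trials, which has probability zero. This proves (a).

For (b), start at the first admissible time. All later ones are admissible by the lemma. We use Jensen's formula, for $b_1>0$:

$$\frac1{2\pi}\int_0^{2\pi}\ln|b_0+b_1\cos\varphi|\,d\varphi=\ln\frac{b_1}2+\operatorname{arccosh}\max\left(1,\frac{|b_0|}{b_1}\right).\tag{24}$$

Equations (16), (23) and (24) give $\mathbb E[T_n|\mathcal F_n]=\mathcal T+o(1)$. By the strong law for bounded martingale differences, all limit points of $\sigma_n/n$ are almost surely $\mathcal T+o(1)$. This proves Eq. (7).

The LE needs more care, because $J_n$ can almost annihilate a tangent vector. Let $G_n=\ln(|V_{n+1}|/|V_n|)$ and $(e_1,e_2)=V_n/|V_n|$. The determinant in Eq. (17) gives the deterministic bounds

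$$-C|\ln\mu|\le G_n\le C.\tag{25}$$

Using the values (23), define $h=(\lambda m_n-\dot m_n)e_1-e_2$. Then

$$V_{n+1}/|V_n|=\big(h/(\lambda m_n),\,0\big)+O(\varepsilon).$$

Since $(e_1,e_2)$ is determined by $\mathcal F_n$, the function $h(\varphi)$ is a sinusoid with mean $\lambda de_1-e_2$ and amplitude $[\lambda R+o(1)]|e_1|$. These cannot both be small. Hence, for every direction and every $y>0$,

$$\Pr(|h|<y\mid\mathcal F_n)\le C\sqrt y.\tag{26}$$

If $|h|\ge\varepsilon^{1/2}$, then $G_n=\ln|h/(\lambda m_n)|+O(\varepsilon^{1/2})$, and the next direction has $|e_2|\le C\varepsilon^{1/2}$. Call such a direction *aligned*. The complementary event has conditional probability $O(\varepsilon^{1/4})$. By Eqs. (25) and (26), it contributes $O(\varepsilon^{1/4}|\ln\mu|)=o(1)$ to the conditional means of both $G_n$ and $\ln|h|$.

Thus $\mathbb E[G_n|\mathcal F_n]=O(1)$ for every direction. For an aligned one, Eq. (24) gives

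$$\mathbb E[G_n|\mathcal F_n]=\frac1{2\pi}\int_0^{2\pi}\ln\frac{|d+R\cos\varphi|}{d+\cos\varphi}\,d\varphi+o(1)=\ell+o(1).$$

By the martingale strong law, nonaligned directions have upper frequency $O(\varepsilon^{1/4})$. A second application shows that all limit points of $n^{-1}\ln|V_n|$ are $\ell+o(1)$.

At fixed $\mu$ the hop times are bounded, and so are the change of coordinates $(\xi,\dot\xi)\mapsto V_n$ and its inverse. Applying the result to two independent tangent vectors proves Eq. (8) and completes the proof of the theorem. ∎

For a strictly periodic drive ($\Delta=0$) with $d>1$, running still persists, and Eq. (16) gives Eqs. (7) and (13) with $O(1)$ in place of $o(1)$. The criterion (9), however, fails. The phases $\phi_n=\Omega t_n+\arg\hat w$ then obey the map of Ref. [5],

$$\phi_{n+1}=\phi_n+\frac\Omega\lambda\ln\frac{B}{\mu(d+\cos\phi_n)}+O(\varepsilon),$$

whose leading part has a critical point whenever $1<d<R$. On a sequence of intervals of $\mu$ accumulating at zero, this point is nearly fixed mod $2\pi$. A neighborhood on which the derivative has modulus at most $1/4$ is then mapped into itself. There every $J_n$ contracts the norm $|\delta|+4|\zeta|/[\lambda(d-1)]$, so $\Lambda<0$. The jitter removes these regular windows.

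*Conclusions.*—We have obtained the exact weak-drive windows of steady CT along both axes of a separable surface, Eqs. (11) and (12), together with the LEs, velocities and deflection angle. All are determined by the undriven saddle connection and its Melnikov function, at any damping for which that connection exists.

The results are asymptotic. They hold near the retrapping force, with the ac amplitude tending to zero at fixed damping, and they require the drive to lose its phase during one hop. They do not cover the order-one amplitudes simulated in Ref. [3], nor do they replace the existence theorem of Ref. [7] for strictly periodic forcing. Thermal noise and nonseparable surfaces remain open.
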